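\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\def\ZZ{{\mathbb Z}}
\def\IC{{\mathbb C}}
\def\IP{{\mathbb P}}
\def\IQ{{\mathbb Q}}
\def\IL{{\mathbb L}}
\def\IW{{\mathbb W}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\def\cN{\mathcal{N}}
\def\fm{\mathfrak{m}}
\def\fg{\mathfrak{g}}
\def\sj{\mathsf{j}}
\def\CT{\mathrm{CT}}

\begin{document}

\title[Banana integrals with arbitrary masses]{\bf The minimal differential
equation and the Galois group of banana integrals with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal differential equation of the banana Feynman
integral for any number of loops and any positive masses, in two dimensions
and in dimensional regularization. We first give an algorithm for the
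operator and its inhomogeneous term, prove that the operator is irreducible,
and compute its order. For $n$ distinct masses in two dimensions the order is
$2^n-\binom{n+1}{\lfloor (n+1)/2\rfloor}$, a formula that Lairez and Vanhove
had checked up to six loops. We then show that the differential Galois group
is the full symplectic or orthogonal group in two dimensions, and the full
linear group in irrational dimension. Finally, we prove that the integral and
its derivatives below the order of the equation are algebraically independent
over the field of homogeneous solutions.
\end{abstract}

\maketitle
\tableofcontents

\specialsection*{{\scshape Banana integrals and Bessel functions}}

\section{{\bf Differential equations for the banana graphs}}
\label{sec:banana}

The banana, or sunset, graph has two vertices joined by $n$ propagators, and
so has $n-1$ loops. Its integral is elliptic at two loops and involves
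Calabi--Yau geometries at higher loops. Most of what is known about these
functions comes from their differential equations in the squared external
momentum $t$.

For equal masses in two dimensions, Vanhove~\cite{Vanhove} gave an algorithm
producing an inhomogeneous equation of order $n-1$ for every $n$. The
equation has been extended to dimensional
regularization~\cite{BDFKN,PWW,dlCV}. Maennel and Vanhove~\cite{MV} recently
proved that the two-dimensional equal mass operator is irreducible.

For unequal masses, the counts available to all loop orders treat the masses
as generic or as additional variables. The master integrals in generic
dimension are counted in~\cite{KK,BBKP}, and the periods of the
multi-parameter family in two dimensions in~\cite{BFKNS}. The holonomic rank
of the system in all the variables is established in~\cite{BananaD}. That
paper also proves irreducibility, under a condition which excludes integer
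propagator powers. Galois groups of the related Lauricella system $F_C$ are
studied in~\cite{GotoKoike}.

These results do not determine the equation in $t$ at given masses. Lairez
and Vanhove~\cite{LV} computed the Picard--Fuchs operator for generic masses
in two dimensions up to six loops, and proposed that its order is
\begin{equation}\label{e:LV}
 2^n-\binom{n+1}{\lfloor (n+1)/2\rfloor}
\end{equation}
for all $n$. In dimensional regularization, generic mass equations are
computed at two and three loops in~\cite{dlCV}. Position space methods give
equations at any loop order, but in general these factorize~\cite{MMS,MMR}.

In this text we treat every loop order and every choice of positive masses.
Masses may coincide, and thresholds may collide with each other or with $t=0$.

\subsection{The integral and its period}

Let $m_1,\dots,m_n>0$ be the masses, and put $\fm:=m_1+\cdots+m_n$. The
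Symanzik polynomials are
\begin{equation}
 \cU=x_1\cdots x_n\sum_i\frac1{x_i},\qquad
 \cF=x_1\cdots x_n\,(\phi-t),\qquad
 \phi:=\Big(\sum_i m_i^2x_i\Big)\Big(\sum_i\frac1{x_i}\Big).
\end{equation}
In $D=2+2\nu$ dimensions the banana integral is
\begin{equation}\label{e:I}
 I(t):=\int_{x_i\geq0}\cU^{-D/2}\,e^{-\cF/\cU}\,dx_1\cdots dx_n\,,
\end{equation}
continued analytically from $\nu$ near $0$. \emph{Throughout the text we
assume that $\nu=0$ or $\nu\in\IC\setminus\IQ$.}

Let $\eta:=\bigwedge_{i<n}d\log(x_i/x_n)$. For $\nu=0$, $I(t)$ is the
integral over the positive orthant of $\IP^{n-1}$ of
\begin{equation}
 \Omega:=\frac{\eta}{\phi-t}\,.
\end{equation}
This form is regular outside the graph hypersurface $X_t:=\{\cF=0\}$. The
\emph{Picard--Fuchs operator}, in the sense of~\cite{LV}, is the operator of
least order annihilating the class
$[\Omega]\in H^{n-1}(\IP^{n-1}\setminus X_t)$. For $|t|$ large, the integral
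of $\Omega$ over the torus $|x_1|=\cdots=|x_n|$ is a nonzero constant times
\begin{equation}\label{e:period}
 \varpi(t):=\sum_{k\geq0}\frac{C_k}{t^{k+1}},\qquad
 C_k:=\sum_{k_1+\cdots+k_n=k}
 \Big(\frac{k!}{k_1!\cdots k_n!}\,m_1^{k_1}\cdots m_n^{k_n}\Big)^2,
\end{equation}
because $C_k$ is the constant term of $\phi^k$.

\subsection{The main result}

Let $\mu_1,\dots,\mu_s$ be the distinct values of the masses, and
$n_1,\dots,n_s$ their multiplicities. Define
\begin{equation}
 N:=\prod_{a=1}^s(n_a+1),\qquad
 \sum_{k=0}^nc_k\,q^k:=\prod_{a=1}^s(1+q+\cdots+q^{n_a}),
\end{equation}
and
\begin{equation}\label{e:order}
 r:=\begin{cases}
 N-c_{\lfloor n/2\rfloor}-c_{\lfloor n/2\rfloor+1}&\text{for }D=2,\\
 N-1-s&\text{for }D\notin\IQ.
 \end{cases}
\end{equation}
In both cases $r$ is a sum of $n-1$ of the $c_k$, so $r\geq n-1$.

\begin{theorem}
Let $n\geq3$ and let the masses be arbitrary positive numbers.
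\begin{itemize}
\item[(a)] The integral satisfies $L\,I=S$, where $S$ is a nonzero polynomial
and $L$ is an operator of order $r$ with polynomial coefficients, irreducible
over $\IC(t)$. Every operator over $\IC(t)$ sending $I$ to a rational
function is a left multiple of $L$. The algorithm of
section~\ref{sec:algorithm} produces $L$ and $S$.
\item[(b)] For $D=2$, $L$ is the Picard--Fuchs operator, and it is the
minimal operator of $\varpi$. Its order is~\eqref{e:LV} whenever the masses
are pairwise distinct.
\item[(c)] The differential Galois group of $L$ over $\IC(t)$ is
\[
 G=\begin{cases}
 \mathrm{Sp}_r(\IC)&\text{for $D=2$ and $n$ odd},\\
 \mathrm{O}_r(\IC)&\text{for $D=2$ and $n$ even},\\
 \mathrm{GL}_r(\IC)&\text{for }D\notin\IQ.
 \end{cases}
\]
\item[(d)] The Galois group of $Ly=S$ is $\IC^r\rtimes G$. The functions
$I,I',\dots,I^{(r-1)}$ are algebraically independent over the field generated
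over $\IC(t)$ by all solutions of $Ly=0$ and their derivatives.
\end{itemize}
\end{theorem}

Part (a) is proved in section~\ref{sec:minimal}, part (b) in
section~\ref{sec:hodge}, and parts (c) and (d) in section~\ref{sec:galois}.
We do not treat vanishing masses or rational dimensions other than two.

\medskip
Several ideas in the proof come from earlier work. We start from the Bessel
representation, as in~\cite{Vanhove,BorweinSalvy,MMS}. Transporting
irreducibility through a Fourier transform is a method of Katz~\cite{Katz}.
It is applied to symmetric powers of the Bessel equation in~\cite{FSY} and to
the equal mass banana in~\cite{MV}, which is the work closest to ours. We use
the classical $\mathfrak{sl}_2$ generated by the Laplacian and the squared
distance, on which the Fourier transform acts as a Weyl
element~\cite{HoweTan}. Identifying a Galois group from a pseudo-reflection
is the method of~\cite{BH,Katz}.

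\section{{\bf The Bessel representation}}
\label{sec:bessel}

\subsection{Products of propagators}
\label{sec:products}

Let $z$ be one quarter of the squared distance between the two vertices. The
dilatation and the radial Laplacian are
\begin{equation}
 \theta:=z\frac{d}{dz},\qquad \Delta:=z^{-1}\theta(\theta+\nu).
\end{equation}
The propagator of mass $m$,
\begin{equation}
 g_m(z):=\int_0^\infty e^{-m^2x-z/x}\frac{dx}{x^{1+\nu}}
 =2\Big(\frac m{\sqrt z}\Big)^\nu K_\nu(2m\sqrt z),
\end{equation}
satisfies $\Delta g_m=m^2g_m$. Near $z=0$ we have
\begin{equation}\label{e:smallz}
 g_m=\begin{cases}
 -\log(m^2z)-2\gamma_E+O(z\log z)&\text{for }\nu=0,\\
 \Gamma(\nu)z^{-\nu}(1+O(z))+\Gamma(-\nu)m^{2\nu}(1+O(z))&\text{for }\nu\notin\IQ,
 \end{cases}
\end{equation}
where the terms $O(z)$ are power series. The entire function
$J(y):=\sum_{k\geq0}y^k/(k!\,\Gamma(k+1+\nu))$ satisfies
$\int_0^\infty J(tz)e^{-uz}z^\nu dz=u^{-1-\nu}e^{t/u}$. Taking
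$u=\sum_i1/x_i$ in~\eqref{e:I} gives
\begin{equation}\label{e:IBessel}
 I(t)=\int_0^\infty J(tz)\prod_{i=1}^ng_{m_i}(z)\,z^\nu dz\,,\qquad |t|<\fm^2 .
\end{equation}

Differentiation of the product of propagators leads to the monomials
\begin{equation}
 e_j:=\prod_{a=1}^sg_{\mu_a}^{\,n_a-j_a}\,(\theta g_{\mu_a})^{j_a},
 \qquad 0\leq j_a\leq n_a .
\end{equation}
We regard them as a formal basis of a vector space $E$ of dimension $N$. With
$|j|:=\sum_aj_a$, there are $c_k$ basis vectors with $|j|=k$. On
\begin{equation}
 \Lambda:=\IC[z]\otimes E\ \subset\ V:=\IC[z,z^{-1}]\otimes E
\end{equation}
the Bessel equation gives $\theta=A+h$. Here $A$ commutes with $z$, and
\begin{equation}\label{e:Ah}
 Ae_j=\sum_a\big((n_a-j_a)\,e_{j+1_a}+j_a\mu_a^2\,z\,e_{j-1_a}\big),\qquad
 h(z^ke_j)=(k-\nu|j|)\,z^ke_j ,
\end{equation}
where $1_a$ is the $a$th unit vector. The action of $\theta$ on
$\Lambda/z\Lambda=E$ is
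\begin{equation}\label{e:R}
 Re_j:=\sum_a(n_a-j_a)\,e_{j+1_a}-\nu|j|\,e_j .
\end{equation}

At $z=1$ the operator $A$ is the derivation multiplying
$u_a^\pm:=\theta g_{\mu_a}\pm\mu_ag_{\mu_a}$ by $\pm\mu_a$. It is therefore
diagonal on the monomials in the $u_a^\pm$, with eigenvalues
\begin{equation}\label{e:lambda}
 \lambda_j:=\sum_a(n_a-2j_a)\mu_a .
\end{equation}
We call the numbers $\lambda_j^2$ the \emph{thresholds}.

\subsection{The Hankel transform}

We call \emph{$\cB$-module} a vector space with three operators
$z,\theta,\Delta$ such that
\begin{equation}\label{e:B}
 [\theta,z]=z,\quad[\theta,\Delta]=-\Delta,\quad
 z\Delta=\theta(\theta+\nu),\quad\Delta z=(\theta+1)(\theta+1+\nu).
\end{equation}
The space $V$ is a $\cB$-module. With $\theta_t:=t\,d/dt$, the assignment
\begin{equation}\label{e:dictionary}
 \Delta\mapsto t,\qquad\theta\mapsto-\theta_t-1-\nu,\qquad
 z\mapsto\Delta_t:=t^{-1}\theta_t(\theta_t+\nu)
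\end{equation}
also satisfies~\eqref{e:B}. In this way $\IC[t]$ and every differential
module over $\IC(t)$ are $\cB$-modules.

For $v\in V$ we substitute the actual propagators and set
\begin{equation}
 \widehat v(t):=\int_0^\infty J(tz)\,v(z)\,z^\nu dz\,,\qquad|t|<\fm^2,
\end{equation}
taking the Hadamard finite part at $z=0$. For $\nu\notin\IQ$ the finite part
in~\eqref{e:IBessel} is the analytic continuation in $\nu$, so that
$I=\widehat{e_0}$. Let $\CT$ denote the coefficient of $z^0(\log z)^0$ in the
expansion at $z=0$. We have $\Delta J(tz)=tJ(tz)$ and
$\Delta_tJ(tz)=zJ(tz)$, and integration by parts gives
\begin{equation}\label{e:ibp}
\begin{aligned}
 \widehat{zv}&=\Delta_t\widehat v,\\
 \widehat{\theta v}&=-(\theta_t+1+\nu)\widehat v-\CT(z^{1+\nu}Jv),\\
 \widehat{\Delta v}&=t\,\widehat v-b(v),\qquad
 b(v):=\CT\big(z^\nu(J\,\theta v-v\,\theta J)\big).
\end{aligned}
\end{equation}
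The boundary terms are polynomials in $t$. Hence $v\mapsto\widehat v$ is
$\cB$-linear modulo $\IC[t]$.

An element of $\Lambda$ involves only the powers $z^{k-l\nu}$ with
$k,l\geq0$, and logarithms when $\nu=0$. It follows that
\begin{equation}\label{e:bLambda}
 \CT(z^{1+\nu}Jv)=0,\qquad
 b(v)=\frac{\CT(z^\nu\theta v)}{\Gamma(1+\nu)}\qquad\text{for }v\in\Lambda .
\end{equation}

\specialsection*{{\scshape The differential equation at all loop orders}}

\section{{\bf The minimal equation}}
\label{sec:minimal}

We show that the product of propagators $e_0$ generates a simple
$\cB$-module, and we then transport this property to momentum space
through~\eqref{e:dictionary}.

\subsection{Irreducibility in position space}
\label{sec:position}

Over $\IC(z)$ we have $V=\bigotimes_a\mathrm{Sym}^{n_a}B_a$, where $B_a$ is
the rank two module of the equation $\Delta g=\mu_a^2g$. The irreducibility
of $V$ is classical, and we recall the argument.

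Since $\nu\notin\frac12+\ZZ$, the Galois group of $B_a$ contains
$\mathrm{SL}_2$~\cite{Kolchin}. The Galois group of $\bigoplus_aB_a$ is
reductive. Its derived Lie algebra is a semisimple subalgebra of
$\mathfrak{sl}_2^{\oplus s}$ surjecting onto each factor. If it were a proper
subalgebra, two factors $a\neq a'$ would be images of the same simple ideal.
The modules of traceless endomorphisms of $B_a$ and $B_{a'}$ would then be
isomorphic over a finite extension of $\IC(z)$. This is impossible, because
their nontrivial exponential factors at infinity are $e^{\pm4\mu_a\sqrt z}$
and $e^{\pm4\mu_{a'}\sqrt z}$. The derived algebra is thus
$\mathfrak{sl}_2^{\oplus s}$, which acts irreducibly on the tensor product.

A finitely generated $\IC[z,z^{-1}]$-module with a connection has no torsion.
Therefore \emph{the only $\theta$-stable $\IC[z,z^{-1}]$-submodules of $V$
are $0$ and $V$.}

\medskip
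The space $V$ is not simple as a $\cB$-module, because $z^{-1}$ is not among
the three operators. The relations~\eqref{e:B} show that
\begin{equation}
 M:=\sum_{k\geq0}\Delta^k\Lambda
\end{equation}
is a $\cB$-submodule. The following observation will be used twice.

\begin{lemma}
Let $\rho$ be a linear map from $\Lambda$ to a $\cB$-module, commuting with
$z$ and $\theta$. If $\rho(z^k\Lambda)=0$ for some $k$, then $\rho=0$.
\end{lemma}

\begin{proof}
The image is a quotient of $\Lambda/z^k\Lambda$. It is finite dimensional,
$z$ is nilpotent on it, and by~\eqref{e:R} the eigenvalues of $\theta$ on it
have the form $i-\nu|j|$ with $i\geq0$. If the image is nonzero, it contains
an eigenvector $y$ of $\theta$ with $zy=0$. Then
$(\theta+1)(\theta+1+\nu)y=\Delta zy=0$, so the eigenvalue is $-1$ or
$-1-\nu$. Neither has the required form.
\end{proof}

Let $M'\subset M$ be a nonzero $\cB$-submodule. Then $M'[z^{-1}]=V$, so
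$z^k\Lambda\subset M'$ for some $k$. The lemma applied to $\Lambda\to M/M'$
gives $\Lambda\subset M'$, and hence $M'=M$. We conclude that \emph{$M$ is a
simple $\cB$-module.}

\subsection{Reduction in momentum space}
\label{sec:reduction}

Put $V(t):=\IC(t)\otimes_\IC V$ and
\begin{equation}
 H:=V(t)/(t-\Delta)V(t)=\IC(t)\otimes_{\IC[\Delta]}V .
\end{equation}
The operator $t\partial_t-\theta-1-\nu$ preserves $(t-\Delta)V(t)$, and
defines the action of $\theta_t$ on $H$. Writing $[v]$ for the class of
$v\in V$, we have
\begin{equation}\label{e:Hrules}
 t[v]=[\Delta v],\qquad\theta_t[v]=-[(\theta+1+\nu)v],\qquad
 \Delta_t[v]=[zv].
\end{equation}
So $v\mapsto[v]$ is $\cB$-linear.

Give $z^ke_j$ the degree $2k+|j|$, and let $V_d$ be the part of $V$ of degree
$d$. Setting $z=1$ identifies $V_d$ with the span of the $e_j$ with
$|j|\equiv d$ mod $2$. In particular $\dim V_d+\dim V_{d-1}=N$. Since $A$ has
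degree one and $h$ has degree zero, $\Delta$ is a sum of three terms of
degrees $0$, $-1$ and $-2$:
\begin{equation}\label{e:Delta3}
 \Delta=Q+z^{-1}\big(A(h+\nu)+hA\big)+z^{-1}h(h+\nu),\qquad Q:=z^{-1}A^2 .
\end{equation}
The resolvent $P_t:=(t-Q)^{-1}$ exists over $\IC(t)$ in each degree. The
identity
\begin{equation}\label{e:reduce}
 v=(t-\Delta)P_tv+(\Delta-Q)P_tv
\end{equation}
replaces, in $H$, a term of degree $d$ by terms of degrees $d-1$ and $d-2$.

Fix $d\leq-1$. For $d'\leq d$ the space $V_{d'}$ involves only negative
powers of $z$, so the last term of~\eqref{e:Delta3} is a bijection
$V_{d'}\to V_{d'-2}$. A term of degree $d'-2$ can therefore be replaced by
terms of degrees $d'-1$ and $d'$. The two reductions together show that
$V_d\oplus V_{d-1}$ spans $H$.

Suppose that $(t-\Delta)w$ has components only in degrees $d$ and $d-1$, with
$w\neq0$. Since $t-Q$ is invertible, the highest degree in $w$ is at most
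$d$. The bijectivity just noted then forces the lowest degree in $w$ to be at
least $d+1$, which is absurd. Hence
\begin{equation}\label{e:basis}
 H\cong\IC(t)\otimes(V_d\oplus V_{d-1})\quad\text{for every }d\leq-1,
 \qquad\dim H=N .
\end{equation}

\subsection{The order of the equation}
\label{sec:order}

Localization is exact, so $H_0:=\IC(t)\otimes_{\IC[\Delta]}M$ is a
differential submodule of $H$. Its codimension is the rank of $V/M$ over
$\IC[\Delta]$.

To compute $V/M$ we may replace $\Lambda$ and $V$ by their $z$-adic
completions. Indeed this does not change $V/\Lambda$, and it does not change
$M/\Lambda$ because $\Delta^kz^k$ is a polynomial in $\theta$. No two
eigenvalues of $R$ differ by a nonzero integer. A formal change of basis
therefore brings $\theta$ to the form $z\,d/dz+R$, and in the new basis
\begin{equation}\label{e:Deltaformal}
 \Delta(z^ke)=z^{k-1}(R+k)(R+k+\nu)\,e,\qquad e\in E .
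\end{equation}
The matrix $(R+k)(R+k+\nu)$ is invertible for $k\neq0$. It follows that
\begin{equation}\label{e:VM}
 V/M\cong\bigoplus_{k\geq1}z^{-k}\,\big(E/R(R+\nu)E\big).
\end{equation}
This is a free $\IC[\Delta]$-module generated by the summand $k=1$. Therefore
\begin{equation}
 \dim H_0=N-\dim\ker R(R+\nu).
\end{equation}

For $\nu\notin\IQ$ the matrix $R$ is block triangular, with distinct scalar
diagonal blocks $-\nu k$ of size $c_k$. It is diagonalizable, and the kernel
has dimension $c_0+c_1=1+s$.

For $\nu=0$ the matrix $R$ is the raising operator of $\mathfrak{sl}_2$ on
$E=\bigotimes_a\mathrm{Sym}^{n_a}\IC^2$, where $e_j$ has weight $2|j|-n$. An
irreducible summand contributes one to $\dim\ker R^2$ if it is trivial, and
two otherwise. This is also the number of its weights in $\{0,2\}$ for $n$
even, and in $\{-1,1\}$ for $n$ odd. Thus
$\dim\ker R^2=c_{\lfloor n/2\rfloor}+c_{\lfloor n/2\rfloor+1}$.

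In both cases $\dim H_0=r$. For pairwise distinct masses $c_k=\binom nk$, and
Pascal's rule turns the first line of~\eqref{e:order} into~\eqref{e:LV}.

\medskip
Since $M$ is simple and $H_0\neq0$, the map $M\to H_0$ is injective. Every
element of $H_0$ is a $\IC(t)$-multiple of some $[v]$ with $v\in M$. The
inverse image in $M$ of a nonzero differential submodule of $H_0$ is thus a
nonzero $\cB$-submodule, so it equals $M$. We conclude that \emph{$H_0$ is
irreducible, and the minimal operator $L$ of $[e_0]$ is irreducible of order
$r$.}

\subsection{The algorithm and the inhomogeneous term}
\label{sec:algorithm}

The operator and the inhomogeneous term are obtained by linear algebra in
dimension $N$.
\begin{itemize}
\item Compute $f_k:=(-\theta-1-\nu)^ke_0$ for $0\leq k\leq r$,
using~\eqref{e:Ah}.
\item Apply~\eqref{e:reduce} to the terms of degree $\geq0$ until
$f_k=(t-\Delta)W_k+\bar f_k$, with $\bar f_k$ in degrees $-1$ and $-2$.
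\item Solve $\sum_kq_k(t)\bar f_k=0$ in polynomials $q_k$, not all zero. By
section~\ref{sec:order} the solution exists and is unique up to a factor in
$\IC(t)$. Put $W:=\sum_kq_kW_k$.
\end{itemize}
We claim that $L\,I=S$ with
\begin{equation}\label{e:LS}
 L=\sum_{k=0}^rq_k(t)\,\theta_t^k,\qquad
 S=\frac{\CT(z^\nu\theta W)}{\Gamma(1+\nu)}\in\IC[t].
\end{equation}

The element $W$ is the unique solution in $V(t)$ of
\begin{equation}\label{e:W}
 (t-\Delta)W=\sum_kq_k(t)f_k .
\end{equation}
The injectivity of $M\to H_0$ gives $\sum_kq_k(\Delta)f_k=0$. Hence
$W=\sum_k\frac{q_k(t)-q_k(\Delta)}{t-\Delta}f_k$ is polynomial in $t$. If $W$
had a pole of order $k\geq1$ at $z=0$, then by~\eqref{e:Deltaformal} the left
side of~\eqref{e:W} would have a pole of order $k+1$. So $W\in\Lambda[t]$.
Taking the Hankel transform of~\eqref{e:W}, and using~\eqref{e:ibp}
and~\eqref{e:bLambda}, we get $L\,I=b(W)=S$.

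\medskip
In two dimensions the dependence of $S$ on logarithms of the masses can be
read off. Let $w_0\in E[t]$ be the reduction of $W$ modulo $z$.
Equation~\eqref{e:W} shows that $\Delta W$ has no pole, so
\begin{equation}\label{e:R2}
 R^2w_0=0 .
\end{equation}
By~\eqref{e:smallz} the leading term of $e_j$ is
$(-1)^n\prod_ay_a^{n_a-j_a}$, with $y_a:=\log(\mu_a^2z)+2\gamma_E$. In these
variables $R=\sum_a\partial/\partial y_a$. The polynomial $Rw_0$ is invariant
under a common translation of the $y_a$, so it is independent of $z$ and
equal to $S$. It lies in $\ker R\cap\operatorname{im}R$, which contains only
positive weights. Thus \emph{for $D=2$ the coefficients of $S$ are
polynomials of degree less than $n/2$ in the $\log(\mu_a^2/\mu_{a'}^2)$.}

\subsection{Absence of rational solutions}
\label{sec:nonsplit}

We now show that \emph{the equation $Ly=S$ has no solution in $\IC(t)$.}

Suppose that $y_0$ is such a solution. Then $L(I-y_0)=0$. There is
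consequently a morphism $\sigma$ of differential modules, from $H_0$ to the
meromorphic functions on $|t|<\fm^2$, with $\sigma[e_0]=I-y_0$. For $v\in M$
put
\begin{equation}
 \rho(v):=\widehat v-\sigma[v].
\end{equation}
This map is $\cB$-linear modulo $\IC[t]$. Since $e_0$ generates $M$ and
$\rho(e_0)=y_0$, it induces a $\cB$-linear map $M\to\IC(t)/\IC[t]$. The
target is a torsion $\IC[\Delta]$-module, while $M\subset H_0$ has no
torsion. The kernel is therefore nonzero, and by simplicity
$\rho(M)\subset\IC[t]$.

By~\eqref{e:ibp} and~\eqref{e:bLambda}, the restriction
$\rho:\Lambda\to\IC[t]$ commutes exactly with $z$ and $\theta$. The operator
$\Delta_t$ lowers the degree of polynomials, and $\Lambda$ is finitely
generated over $\IC[z]$, so $\rho(z^k\Lambda)=0$ for $k$ large. The lemma
gives $\rho(\Lambda)=0$. Whenever $v$ and $\Delta v$ both lie in $\Lambda$,
we then have
\begin{equation}\label{e:bzero}
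 b(v)=t\,\widehat v-\widehat{\Delta v}=t\,\sigma[v]-\sigma[\Delta v]=0 .
\end{equation}

Consider $v_*:=g_{m_1}\prod_{i=2}^n\big((\theta+\nu)g_{m_i}\big)\in\Lambda$.
Since $\theta(\theta+\nu)g_m=m^2zg_m$, we have
$\theta(\theta+\nu)v_*\in z\Lambda$, that is $\Delta v_*\in\Lambda$. But
\eqref{e:smallz} and~\eqref{e:bLambda} give
\begin{equation}
 b(v_*)=(-1)^n\,\Gamma(1-\nu)^{n-1}\prod_{i=2}^nm_i^{2\nu}\neq0,
\end{equation}
which contradicts~\eqref{e:bzero}.

In particular $S\neq0$ and $I$ is not rational. The operators sending $I$ to
$\IC(t)$ form a proper left ideal containing the irreducible operator $L$, so
they are the left multiples of $L$. This completes the proof of part~(a).

\section{{\bf Monodromy at the thresholds}}
\label{sec:monodromy}

\subsection{A Fuchsian system}

Write $[v]':=\theta_t[v]$ for $v\in V$, and extend $[\,\cdot\,]$ and
$[\,\cdot\,]'$ linearly over $\IC(t)$. By~\eqref{e:Hrules} we have
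$\theta_t[v]'=t[zv]-\nu[v]'$ for $v\in V$, and
\begin{equation}\label{e:two}
 [v]'=-[Av]-[(h+1+\nu)v],\qquad t[zv]=-[Av]'-[(h+1)v]'.
\end{equation}
The second relation is obtained by applying $\theta_t$ to the first.

The operator $h+1+\nu$ is invertible on $V_{-3}$. By~\eqref{e:basis} and the
first relation, the classes $[v]$ and $[w]'$, with $v$ and $w$ running over
bases of $V_{-2}$ and $V_{-3}$, form a basis of $H$.

Combine the first relation for $v$ with the second for $z^{-1}Av$. Combine
also the second relation for $w$ with the first for $Aw$. This gives
\begin{align*}
 [(t-Q)v]'&=-t[(h+1+\nu)v]+[(h+1)z^{-1}Av]',\\
 [z(t-Q)w]&=[(h+1+\nu)Aw]-[(h+1)w]' .
\end{align*}
The connection on $H$ is therefore
\begin{equation}\label{e:system}
\begin{aligned}
 \theta_t[v]&=-t[(h+1+\nu)P_tv]+[(h+1)z^{-1}AP_tv]',\\
 \theta_t[w]'&=t[(h+1+\nu)AP_tw]-t[(h+1)P_tw]'-\nu[w]' .
\end{aligned}
\end{equation}

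From now on we set $z=1$ in these matrices. Since $A$ is diagonalizable,
$P_t$ has only simple poles, located at the thresholds. Both $tP_t$ and
$AP_t$ are regular at $t=0$, even when $0$ is a threshold. As $t\to\infty$
the matrix of~\eqref{e:system} tends to a block triangular matrix with
diagonal blocks $-(h+1+\nu)$. Thus \emph{the system is Fuchsian, it is
singular only at $0$, $\infty$ and the thresholds, and its exponents at
infinity lie in $\ZZ+\nu\ZZ$.}

\subsection{The residues}

Let $\lambda>0$ occur $N_\lambda$ times among the numbers~\eqref{e:lambda}.
Let $P$ be the spectral projector of $A$ for the two eigenvalues
$\pm\lambda$. On $V_{-2}\oplus V_{-3}$, the residue of $d/dt$ at
$t=\lambda^2$ in~\eqref{e:system} factors through $PV_{-2}$ as $\Phi\Psi$,
with
\begin{equation}
 \Psi(v,w):=Pv-APw,\qquad
 \Phi(u):=\big(-(h+1+\nu)u,\ \lambda^{-2}(h+1)Au\big).
\end{equation}

Let $\sj$ be the operator $e_j\mapsto|j|e_j$. The involution $(-1)^\sj$
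anticommutes with $A$, so $\dim PV_{-2}=N_\lambda$. On $V_d$ we have
$h=\frac d2-(\nu+\frac12)\sj$, and therefore
\begin{equation}\label{e:PsiPhi}
 \Psi\Phi=\tfrac12-\nu+(\nu+\tfrac12)\big(P\sj P+\lambda^{-2}AP\sj PA\big).
\end{equation}
The operator $\sj$ is the derivation $u_a^\pm\mapsto\frac12(u_a^++u_a^-)$. It
equals $n/2$ plus terms which shift the eigenvalue of $A$ by
$\pm2\mu_a\neq0$. On the image of $P$, the operator $P\sj P-n/2$ thus
exchanges the eigenspaces for $\lambda$ and $-\lambda$. It anticommutes with
$A$ and cancels in~\eqref{e:PsiPhi}. We are left with the scalar
\begin{equation}
 \Psi\Phi=\kappa:=1+(n-1)(\nu+\tfrac12)\neq0 .
\end{equation}
Hence \emph{the residue at $t=\lambda^2$ is diagonalizable, with eigenvalue
$\kappa$ of multiplicity $N_\lambda$ and all other eigenvalues zero.}

\subsection{The physical threshold}
\label{sec:threshold}

Since the masses are positive, $N_\fm=1$. We deduce that \emph{the local
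monodromy $T$ of $L$ at $t=\fm^2$ is a pseudo-reflection, that is
$\operatorname{rank}(T-1)=1$, with determinant $e^{2\pi i\kappa}$.}

The solution space of $L$ is the quotient of that of $H$ by that of $H/H_0$.
By~\eqref{e:VM} the module $H/H_0$ is spanned by classes killed by
$\Delta_t$, so it has trivial monodromy at $\fm^2$. This gives the
determinant. If $\kappa\notin\ZZ$, the local monodromy of $H$ is conjugate to
$\mathrm{diag}(e^{2\pi i\kappa},1,\dots,1)$, and the claim follows.

There remains the case $\nu=0$ with $n$ odd, where $\kappa$ is a positive
integer. The residue of the dual system has eigenvalues $0$ and $-\kappa$, so
the Frobenius method gives it $N-1$ independent holomorphic solutions. Hence
$\operatorname{rank}(T-1)\leq1$, and we must exclude $T=1$.

We first check that $L\varpi=0$ for $\nu=0$ and any $n$. Termwise integration
gives, for $t>\fm^2$,
\begin{equation}
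 \varpi(t)=\int_0^\infty K\,\prod_{i=1}^nI_0(2m_i\sqrt z)\,dz,\qquad
 K:=2K_0(2\sqrt{tz}).
\end{equation}
The formal identity~\eqref{e:W} remains true when $I_0(2m\sqrt z)$ is
substituted for $g_m$. Integrating it against $K$ gives
$L\varpi=\lim_{z\to0}(K\theta W-W\theta K)$, which is the coefficient of
$e_0$ in $w_0$. This coefficient vanishes by~\eqref{e:R2}, because $R$ raises
$|j|$ by one and $R^2e_0\neq0$.

By~\eqref{e:period}, $C_k/\fm^{2k}$ is the sum of the squares of the
probabilities of a multinomial distribution. It tends to zero, since the
largest probability does. It is at least $1/\binom{k+n-1}{n-1}$, by the
Cauchy--Schwarz inequality. By Pringsheim's theorem $\varpi$ is singular at
$\fm^2$, and yet $(t-\fm^2)\varpi(t)\to0$ as $t$ decreases to $\fm^2$. So
$\varpi$ is not meromorphic at this regular singular point, and $T\neq1$.

\specialsection*{{\scshape Hodge structures and Galois groups}}

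\section{{\bf The variation of Hodge structure in two dimensions}}
\label{sec:hodge}

In this section $\nu=0$. We identify $L$ with the Picard--Fuchs operator,
and show that its monodromy preserves a bilinear form. The argument adapts
the usual one for the transcendental part of the cohomology of a Calabi--Yau
variety. It needs no description of the singularities of $X_t$.

Put $U_t:=\IP^{n-1}\setminus X_t$. Over a Zariski open set of values of $t$,
the groups $H^{n-1}(U_t,\IQ)$ form a variation of mixed Hodge structure with
polarizable graded pieces. We use three standard results.
\begin{itemize}
\item[(H1)] For a smooth variety $U$ of dimension $d$, $F^dH^d(U)$ is the
space of logarithmic $d$-forms. The weights of $H^d(U)$ are at least $d$, and
$W_dH^d(U)$ is the image of the cohomology of any smooth
compactification~\cite[\S3.2]{DeligneII}.
\item[(H2)] The complexification of a polarizable variation of Hodge
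structure over a smooth quasi-projective base is a direct sum of complex
subvariations whose local systems are irreducible~\cite[1.13]{DeligneFin}.
\item[(H3)] At a puncture, the logarithm $\cN$ of the unipotent part of the
monodromy is a rational endomorphism of type $(-1,-1)$ of the limit mixed
Hodge structure. The limit Hodge filtration has the same dimensions as that
of the variation~\cite[Theorem~6.16]{Schmid}.
\end{itemize}

\subsection{The weight of the Feynman form}

Choose a sequence of blow-ups $Z\to\IP^{n-1}$, over the base locus of the
pencil $X_t$, such that $Z$ is smooth and $\phi$ extends to a morphism
$Z\to\IP^1$. For general $t$ the fibre $Z_t$ is smooth, and $U_t$ is an open
subset of $Z\setminus Z_t$.

Let $Y$ be a prime divisor of $Z$. The form $\eta$ has at most a simple pole
along $Y$. Choose monomial coordinates $\xi_1,\dots,\xi_{n-1}$ on the torus
such that $\xi_2,\dots,\xi_{n-1}$ have order zero along $Y$. The residue of
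$\eta$ is
\begin{equation}
 \pm\operatorname{ord}_Y(\xi_1)\;
 d\log\xi_2\wedge\cdots\wedge d\log\xi_{n-1}\big|_Y .
\end{equation}
If it is nonzero, then $\operatorname{ord}_Y(\xi_1)\neq0$ and
$\xi_2,\dots,\xi_{n-1}$ are algebraically independent on $Y$. In that case
the order of $\phi$ along $Y$ is the least order of its monomials $x_i/x_k$,
which is negative. So every pole of $\eta$ is a pole of $\phi$, and
$\Omega=\eta/(\phi-t)$ has only a simple pole along $Z_t$.

By the Gysin sequence, $H^{n-1}(Z\setminus Z_t)$ has weights at most $n$.
Hence $[\Omega]$ lies in $F^{n-1}$ of
\begin{equation}
 \IW:=W_nH^{n-1}(U_t).
\end{equation}
The hyperplane class vanishes in $H^2(U_t,\IQ)$, so $W_{n-1}=0$ by (H1). Thus
$\IW$ is a polarizable variation of pure weight $n$. Its Hodge types satisfy
$p,q\leq n-1$, and therefore $p,q\geq1$.

A logarithmic form on $U_t$ has at most simple poles along $X_t$. Since $\cF$
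has degree $n$, such a form of top degree is a multiple of $\Omega$. Moreover
$[\Omega]\neq0$, because $\varpi\neq0$. We conclude that \emph{$F^{n-1}\IW$
has rank one and is spanned by $[\Omega]$.}

\subsection{The Picard--Fuchs operator}
\label{sec:PF}

Decompose $\IW_\IC$ as in (H2). The line $F^{n-1}\IW$ lies in a single
irreducible summand $\IL$. The space of periods of $\Omega$ is then a nonzero
quotient of the dual of $\IL$, so it is isomorphic to that dual. This space
is the solution space of the Picard--Fuchs operator, which is therefore
irreducible.

The Picard--Fuchs operator and $L$ are both irreducible, and both annihilate
$\varpi$. They agree up to a factor in $\IC(t)$. This proves part~(b).

The same argument applies after pulling $\IW$ back to any connected finite
unramified cover of the base. Therefore \emph{every subgroup of finite index
of the monodromy group acts irreducibly on the solutions of $L$.}

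\subsection{The polarization}
\label{sec:polarization}

We show that $\IL$ is defined over $\IQ$, using the behaviour of the Feynman
integral at large Euclidean momentum.

On the positive orthant, $\phi$ lies between two constant multiples of
$\max_{i,k}x_i/x_k$. The $\eta$-volume $\mathrm{vol}(u)$ of $\{\phi\leq u\}$
is thus of exact order $(\log u)^{n-1}$ for $u$ large, and
\begin{equation}\label{e:asympt}
 I(-\tau)=\int_0^\infty\frac{\mathrm{vol}(u)\,du}{(u+\tau)^2}
 \asymp\frac{(\log\tau)^{n-1}}\tau\qquad\text{as }\tau\to+\infty .
\end{equation}
At infinity $L$ is regular singular with unipotent monodromy, and $S$ is a
polynomial. So $I$ is a polynomial in $\log(-t)$ with coefficients
meromorphic at infinity. By~\eqref{e:asympt} its degree is at least $n-1$.
The variation of $I$ around infinity is a solution of $Ly=0$ of degree at
least $n-2$ in the logarithm. Hence $\cN^{n-2}\neq0$ on $\IL$, where $\cN$ is
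taken at $t=\infty$.

By (H3), $\cN^{n-2}$ kills the components of the limit mixed Hodge structure
with $p<n-1$, because there are none with $p<1$. Its rank on $\IW$ is thus at
most $\operatorname{rank}F^{n-1}\IW=1$. Its image is therefore a rational
line contained in $\IL$. The monodromy orbit of this line spans $\IL$, so
$\IL$ is a rational subvariation of Hodge structure.

A polarization is nondegenerate on any Hodge substructure. As the weight is
$n$, \emph{the monodromy of $L$ preserves a nondegenerate bilinear form,
symmetric for $n$ even and alternating for $n$ odd.}

\section{{\bf The differential Galois group}}
\label{sec:galois}

We refer to~\cite{vdPS} for differential Galois theory. Since $L$ has regular
singularities, its Galois group $G$ is the Zariski closure of its monodromy
group. Orthogonal and symplectic groups have been found for many individual
operators of geometric origin~\cite{BBMW}. The groups possible for
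Calabi--Yau operators, such as the equal mass ones, are discussed
in~\cite{Bogner}.

We use the following result of Kazhdan--Margulis, Gabber and
Beukers--Heckman, in the form of~\cite[Theorem~1.4]{Katz}. \emph{Let
$\fg\subset\mathfrak{gl}_r$ be a semisimple Lie algebra acting irreducibly,
and normalized by a pseudo-reflection $T$. If $\det T\neq\pm1$ then
$\fg=\mathfrak{sl}_r$. If $\det T=1$ then $\fg$ is $\mathfrak{sl}_r$ or
$\mathfrak{sp}_r$. If $\det T=-1$ then $\fg$ is $\mathfrak{sl}_r$ or
$\mathfrak{so}_r$.}

We take for $\fg$ the derived Lie algebra of $G$, and for $T$ the monodromy
of section~\ref{sec:threshold}. The hypotheses hold as soon as the identity
component $G^\circ$ acts irreducibly, since $G^\circ$ is then reductive with
scalar centre.

\subsection{Two dimensions}

By section~\ref{sec:PF} the group $G^\circ$ acts irreducibly. By
section~\ref{sec:polarization}, $G$ is contained in $\mathrm{Sp}_r$ for $n$
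odd and in $\mathrm O_r$ for $n$ even. We have $\det T=(-1)^{n-1}$.

For $n$ odd this gives $\fg=\mathfrak{sp}_r$, so $G=\mathrm{Sp}_r$. For $n$
even it gives $\fg=\mathfrak{so}_r$. Since $G$ contains an element of
determinant $-1$, we get $G=\mathrm O_r$.

\subsection{Dimensional regularization}

For $\nu\notin\IQ$ we have $\kappa\notin\IQ$. The monodromy group is
generated by the local monodromies at the nonzero thresholds and at infinity.
By section~\ref{sec:monodromy}, the eigenvalues of each generator lie in one
of the torsion-free groups $e^{2\pi i\kappa\ZZ}$ and $e^{2\pi i\nu\ZZ}$. A
matrix whose eigenvalues generate a torsion-free group generates a subgroup
with connected Zariski closure. So $G$ is connected, and it acts irreducibly
by part~(a).

Since $\det T=e^{2\pi i\kappa}$ has infinite order, we get
$\fg=\mathfrak{sl}_r$ and $G=\mathrm{GL}_r$. This proves part~(c).

\subsection{The inhomogeneous equation}

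Let $\mathcal K$ be the Picard--Vessiot field of $L$. The field
$\mathcal K(I,I',\dots,I^{(r-1)})$ is the Picard--Vessiot field of
$(d/dt-S'/S)L$. Its Galois group $\widetilde G$ acts faithfully, by affine
transformations, on the $r$-dimensional affine space of solutions of $Ly=S$.
The kernel of $\widetilde G\to G$ is a $G$-stable vector space of
translations. By irreducibility it is $0$ or $\IC^r$.

If the kernel were zero, $\widetilde G\cong G$ would be reductive and would
fix a point of the affine space. This point would be a rational solution,
which section~\ref{sec:nonsplit} excludes. Thus $\widetilde G$ contains all
the translations, and $\widetilde G=\IC^r\rtimes G$. The transcendence degree
of $\mathcal K(I,\dots,I^{(r-1)})$ over $\mathcal K$ is the dimension $r$ of
the kernel. This proves part~(d).

\section{{\bf Some explicit cases}}
\label{sec:examples}

Table~\ref{tab:orders} lists the orders and the groups given by the theorem
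at two, three and four loops.

\begin{table}[ht]
\begin{tabular}{||c|c|c|c|c||}
\hline
loops & $(n_1,\dots,n_s)$ & $r$ for $D=2$ & $G$ for $D=2$ & $r$ for $D\notin\IQ$\\
\hline
2 & $(3)$ & 2 & $\mathrm{Sp}_2$ & 2\\
  & $(2,1)$ & 2 & $\mathrm{Sp}_2$ & 3\\
  & $(1,1,1)$ & 2 & $\mathrm{Sp}_2$ & 4\\
\hline
3 & $(4)$ & 3 & $\mathrm O_3$ & 3\\
  & $(3,1)$ & 4 & $\mathrm O_4$ & 5\\
  & $(2,2)$ & 4 & $\mathrm O_4$ & 6\\
  & $(2,1,1)$ & 5 & $\mathrm O_5$ & 8\\
  & $(1,1,1,1)$ & 6 & $\mathrm O_6$ & 11\\
\hline
4 & $(5)$ & 4 & $\mathrm{Sp}_4$ & 4\\
  & $(4,1)$ & 6 & $\mathrm{Sp}_6$ & 7\\
  & $(3,2)$ & 6 & $\mathrm{Sp}_6$ & 9\\
  & $(3,1,1)$ & 8 & $\mathrm{Sp}_8$ & 12\\
  & $(2,2,1)$ & 8 & $\mathrm{Sp}_8$ & 14\\
  & $(2,1,1,1)$ & 10 & $\mathrm{Sp}_{10}$ & 19\\
  & $(1,1,1,1,1)$ & 12 & $\mathrm{Sp}_{12}$ & 26\\
\hline
\end{tabular}
\medskip
\caption{The order~\eqref{e:order} of the minimal equation, and the Galois
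group in two dimensions. Both depend only on the multiplicities of the masses.}
\label{tab:orders}
\end{table}

\subsection{Equal masses}

As a check on~\eqref{e:LS}, take $D=2$ and all masses equal to one, so that
$r=n-1$. By~\eqref{e:R2}, $w_0$ is a combination of $e_{n-1}$ and $e_n$.
Hence $S$ is $(-1)^n$ times the coefficient of $e_{n-1}$ in $w_0$. This
coefficient occurs in the top degree component of $W$, which is
$q_{n-1}P_t(-A)^{n-1}e_0$. Setting $z=1$ and using the notation for matrix
elements, we get
\begin{equation}
 S=-q_{n-1}\,\langle e_n|A^n(t-A^2)^{-1}|e_0\rangle .
\end{equation}

Put $t=p^2$ and $\chi(p):=\det(p-A)=\prod_{i=0}^n(p-n+2i)$. The matrix $A$ is
tridiagonal, so $\langle e_n|(p-A)^{-1}|e_0\rangle=n!/\chi(p)$. Only the
powers $A^{n+2k}$ contribute to this matrix element. Comparing the expansions
at $p=\infty$ gives
\begin{equation}
 S=-n!\;q_{n-1}\,\frac{p^{n-1}}{\chi(p)} .
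\end{equation}
In the normalization of~\cite[Table~1]{Vanhove}, the coefficient
$t^{n-1}q_{n-1}$ of the highest derivative is $p^{n-1}\chi(p)$. We recover
the known value $S=-n!$, found numerically in~\cite{Vanhove}; see
also~\cite{Zhou}.

\subsection{Reduction to second order equations}

In two dimensions the two-loop integral is an elliptic
dilogarithm~\cite{BV}. Elliptic or modular expressions are also known at
three loops, for instance with four or three equal
masses~\cite{BKV,DuhrMaggio}. The theorem limits how far such reductions can
go.

Consider a tower of differential fields over $\IC(t)$. Suppose that each step
is a finite Galois extension, or the Picard--Vessiot extension of an equation
of order at most two. Such towers contain complete elliptic integrals of
algebraic arguments, their iterated integrals, and the exponentials of these.

At each step the Galois group of $L$ is replaced by a normal subgroup. The
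quotient is a quotient of the Galois group of that step, so its dimension is
at most four. If the Lie algebra $\fg$ of $G$ is simple of dimension greater
than four, it is unchanged along the tower. The same holds for
$\IC^r\rtimes\fg$, whose only proper ideals are $0$ and $\IC^r$. In that case
the tower contains neither $I$ nor a nonzero solution of $Ly=0$.

For $D=2$ the algebra $\fg$ is $\mathfrak{sp}_r$ or $\mathfrak{so}_r$. We
have $r\geq n-1$, and $r=s+2$ when $n=4$. Therefore \emph{neither the banana
integral nor its period $\varpi$ can be expressed through second order
equations in this sense at four or more loops, or at three loops with at
least three different masses.} No special values of the masses give an
exception. In the remaining cases $\fg$ is $\mathfrak{sl}_2$ or
$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

\end{document}
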